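\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\title{Polynomial diameter of rotationally invariant log-concave random polytopes in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

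\begin{document}

\begin{abstract}\footnotesize
Consider the convex hull of $n$ independent points with a rotationally invariant log-concave distribution on $\R^d$, where $n/d$ stays in a compact subset of $(2,\infty)$. We prove that, with probability at least $1-e^{-cd}$, every two of its facets are joined by a path of at most $n^C$ adjacent facets. Thus the polar polytope satisfies a polynomial Hirsch bound. The estimate covers all of the exponentially many facets, including the nearly degenerate ones. The proof works in the Gale dual and reduces a problem on $m$ vectors to at most $m^2$ problems on $m^{3/5}$ vectors.
\end{abstract}

\maketitle

\section{Introduction}

Given a probability measure $\mu$ on $\R^d$ and independent random vectors $X_1,\ldots,X_n$ with law $\mu$, write
\[
K_n^\mu=\conv\{X_1,\ldots,X_n\}.
\]
Much is known about the number of faces of this polytope. For the Gaussian measure in fixed dimension, B\'ar\'any and Vu \cite{BV} proved a central limit theorem, and Calka and Yukich \cite{CY} found the asymptotics of the variance. Pafis and Pandis \cite{PP} recently carried the variance lower bounds over to rotationally invariant log-concave measures. For growing dimension, expected face numbers are studied in \cite{VS,DT,BLR,BP}.

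Far less is known about how the faces fit together. Call two facets adjacent if they share a $(d-2)$-dimensional face, and let $\diam(K_n^\mu)$ be the diameter of the resulting graph. When the origin is an interior point, this is the diameter of the vertex--edge graph of the polar polytope
\begin{equation}\label{eq:polar}
\{x\in\R^d:\ip{X_i}{x}\le1,\ i=1,\ldots,n\}.
\end{equation}

Hirsch conjectured that a $d$-polytope with $n$ facets has diameter at most $n-d$. Santos \cite{Sa} disproved this, and the polynomial Hirsch conjecture asks for a bound $n^C$ instead. The classical general bounds are $n^{\log_2d+2}$, due to Kalai and Kleitman \cite{KK} and sharpened by Todd \cite{To}, and $2^dn$, due to Larman \cite{La}.

For random polytopes, three kinds of results come closest to ours.
\begin{itemize}
\item Borgwardt \cite{Bo} bounded the expected length of shadow-vertex paths in \eqref{eq:polar} by a polynomial, and Spielman and Teng \cite{ST} did so for random perturbations of arbitrary constraints. Narayanan, Shah and Srivastava \cite{NSS} showed that perturbed polytopes have a set of vertices of almost full measure with polynomial diameter. These theorems concern typical vertices.
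\item Bonnet, Dadush, Grupel, Huiberts and Livshyts \cite{BDGHL} bounded the full diameter, for Poisson points on the sphere, by $O(d^2n^{1/(d-1)}+d^54^d)$. Their result requires $n$ to be exponential in $d$.
\item Polynomial bounds hold when all bases are well conditioned \cite{BDEHN,DH}.
\end{itemize}
None of these settles the case in which $n$ is proportional to $d$. As Rademacher and Shu \cite{RS} showed, a Gaussian polytope then has exponentially many facets, and a Gaussian matrix of proportional size has exponentially ill-conditioned square submatrices. To our knowledge, nothing better than the quasi-polynomial worst-case bound was available in this regime, even for the Gaussian measure.

\textbf{Our contribution.} We prove a polynomial bound in the proportional regime for all rotationally invariant log-concave measures, a class that contains the one considered in \cite{PP}.

\begin{theorem}\label{thm:main}
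Let $2<\alpha\le\beta$. There are $C,c,d_0>0$, depending only on $\alpha$ and $\beta$, with the following property. If $d\ge d_0$, $\alpha d\le n\le\beta d$, and $\mu$ is a rotationally invariant log-concave probability measure with a density on $\R^d$, then
\[
\PP\bigl(\diam(K_n^\mu)\le n^C\bigr)\ge1-e^{-cd}.
\]
\end{theorem}

The proof also shows that the origin is an interior point with this probability, which gives the following.

\begin{corollary}
Under the same assumptions, with probability at least $1-e^{-cd}$, the set \eqref{eq:polar} is a simple polytope in which every two vertices are joined by a path of at most $n^C$ edges. This applies to the Gaussian measure, to the uniform measure on a ball, and to the densities proportional to $e^{-|x|^p/p}$, $p\ge1$.
\end{corollary}

The threshold $n=2d$ is where \eqref{eq:polar} becomes bounded. Our exponent $C$ is large, and we do not treat the case $n/d\to\infty$. Nothing is claimed about worst-case polytopes.

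We write \eqref{eq:polar} in slack coordinates as $\{y\ge0:Ay=b\}$. A vertex can be atypical in two ways: it may have many tiny coordinates, or its basis may have many tiny singular values. A column of $A$ that is not in use acts as a Gaussian perturbation of $b$, and there are so many such columns that a suitable one exists for every vertex. Parametric linear programming with this perturbation removes the first defect when the second is absent.

To handle both, we use a recursion. A Gaussian system of $m$ columns has $O(\sqrt m)$ tiny singular values in each basis. We show that this forces all nearly optimal points of a certain random program to have only $O(\sqrt m)$ tiny coordinates in excess. Such a defect can be repaired using a subsystem of $m^{3/5}$ columns. The number of repairs is polynomial in $m$, rather than in $n$, so the total length stays polynomial.

Several ingredients are borrowed. Parametric paths are the tool of \cite{Bo,ST}, and perturbing only the right-hand side goes back to Kelner and Spielman \cite{KS}. Lemma~\ref{lem:iso} is a form of the isolation lemma \cite{MVV,BeV}. The averaging over partitions in Claim~\ref{cl:pool} is Hoeffding's device \cite{Ho}.

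\section{Notation and background information}

The Euclidean norm is $|\cdot|$ and the $\ell_1$-norm is $|\cdot|_1$. For $x\in\R^J$ and $F\subseteq J$, the restriction $x_F$ is identified with its extension by zero. The indicator vector of $F$ is $\one_F$. Logarithms are natural, and $n$ is always assumed large.

We write $\poly$ for a factor of at most $n^C$. Here $C$ may depend on constants and exponents that have already been fixed, but never on the level of the recursion.

We use the following known facts.
\begin{enumerate}
\item[(F1)] A $k$-dimensional polytope with at most $m$ facets has diameter at most $m^{\log_2k+2}$ \cite{KK}, and at most $2^km$ \cite{La}.
\item[(F2)] Half-spaces cut at most $(em/(r+1))^{r+1}$ subsets out of $m>r+1$ points of $\R^r$. A family of $m$ linear forms on $\R^s$ has at most $(2m+1)^s$ sign patterns. See \cite{Ma}.
\item[(F3)] Let $g_1,\ldots,g_n$ be independent standard Gaussian vectors in $\R^d$, with $\alpha d\le n\le\beta d$. With probability at least $1-e^{-cn}$, we have $\max_i\ip{g_i}{x}\ge c|x|$ for all $x$, and $|\lambda|_1\ge c\sqrt n|\lambda|$ whenever $\sum\lambda_ig_i=0$. The first statement follows from Gordon's min--max theorem \cite{Go}, and the second is Kashin's theorem; see \cite{AGM}.
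\item[(F4)] The kernel of a standard Gaussian $(n-d)\times n$ matrix is uniformly distributed and independent of the singular values. For $n\le\beta d$, these lie in $[c\sqrt n,3\sqrt n]$ with probability at least $1/2$; see \cite{AGM}.
\end{enumerate}

\section{Definition of parameters and auxiliary estimates}\label{sec:aux}

A \emph{system} is a family $(A_j)_{j\in J}$ of vectors, called columns, in an $r$-dimensional Euclidean space $\Pi$. We view it as a linear map $A:\R^J\to\Pi$, and write $A_I$ for its restriction to $\R^I$. It is \emph{generic} if any set of at most $r$ columns is linearly independent. Gaussian systems are almost surely generic. We need four notions.

\begin{itemize}
\item A \emph{chain} is a sequence $y^0,\ldots,y^N\in\R_+^J$ with $Ay^0=\cdots=Ay^N$, identified with the polygonal path through these points. Its \emph{length} is $N$ and its \emph{width} is $\max_i|\supp y^i\cup\supp y^{i+1}|$.
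\item A point $y\in\R_+^J$ is \emph{$h$-regular} if there is a linear map $T:\Pi\to\R^J$ with $AT=\mathrm{Id}$ whose rows $T_i\in\Pi$ satisfy $h|T_i|\le y_i$. Then $y+Tv$ is nonnegative and supported in $\supp y$ whenever $|v|\le h$.
\item The system is \emph{$\rho$-spread} if $|A_j|\le n$ for all $j$, and every unit vector $\psi\in\Pi$ satisfies $\ip{\psi}{A_j}\ge1/n$ for at least $\rho|J|$ indices $j$.
\item The system is \emph{$(N,k)$-escapable} if the following holds for all $S>0$ and $z\in\R_+^J$ with $|z|_1\le nS$. There is a chain from $z$, of length at most $N$ and width at most $\max\{|\supp z|,r+k\}$, along which the $\ell_1$-norm is at most $|z|_1+S$. It ends at an $Sn^{-c_0}$-regular point with at most $r+1$ nonzero coordinates.
\end{itemize}
The constant $c_0$ is fixed in Section~\ref{sec:esc}, and we always take $k\ge2$. In a generic system, each step of a chain of width $r+k$ lies in a face of $\{y\ge0:Ay=b\}$ of dimension at most $k$.

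For a subspace $\LL\subseteq\R^I$, let $\LP(w,c)$ be the problem of minimizing $\ip cy$ over the nonnegative $y\in w+\LL$. An \emph{optimal pair} consists of nonnegative vectors $y\in w+\LL$ and $\lambda\in c+\LL^\perp$ with $\ip y\lambda=0$. In the next three lemmas $Q$ is a large integer and $|I|\le Q$.

\begin{lemma}\label{lem:iso}
Let $w,c$ be independent Gaussian vectors in $\R^I$, with arbitrary means and covariances at least $Q^{-2}\mathrm{Id}$.
\begin{enumerate}
\item[(i)] Almost surely there is at most one optimal pair. If it exists, then $\supp y$ and $\supp\lambda$ partition $I$, and $|\supp y|=\operatorname{codim}\LL$.
\item[(ii)] For $L\subseteq I$, on the event $L\subseteq\supp y$, the vectors $y-w$ and $\lambda$ coincide with functions of $c$ and $w_{I\setminus L}$.
\item[(iii)] The probability that $y$ exists and has at least $q$ coordinates in $(0,\eta]$ is at most $(Q^2\eta)^q$. The same holds for $\lambda$.
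\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $w$ and $c$ have densities. If $L\subseteq\supp y$, then $y-w$ remains the unique minimizer, with the same multipliers, when the sign constraints in $L$ are deleted. The resulting problem for $y-w$ does not involve $w_L$, which proves (ii). Given $c$ and $w_{I\setminus L}$, the density of $w_L$ is at most $Q^{|L|}$. A union bound over $L$ gives (iii) for $y$, and the roles of $y$ and $\lambda$ are symmetric.
\end{proof}

\begin{lemma}\label{lem:path}
Let $(w(s),c(s))_{s\in[0,1]}$ be a random path that satisfies the assumptions of Lemma~\ref{lem:iso} for each $s$. Suppose that, outside an event of probability $1/Q$, the path is $Q$-Lipschitz, and $\LP(w,c(s))$ has an optimal pair with $|y|,|\lambda|\le Q$ whenever $|w-w(s)|\le1/Q$.

Then, with probability at least $1-2/Q$, there are sets $B_s$ of size $\operatorname{codim}\LL$, for $s\in Q^{-20}\mathbb Z\cap[0,1]$, such that:
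\begin{enumerate}
\item[(i)] $\LP(w,c(s))$ has an optimal solution supported in $B_s$ whenever $|w-w(s)|\le Q^{-55}$;
\item[(ii)] $|B_{s'}\setminus B_s|\le6$ for consecutive grid points $s,s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_s$ be the support of the optimal solution at $s$. For optimal pairs of two programs with data $(w,c)$ and $(w',c')$, orthogonality gives
\[
\ip y{\lambda'}+\ip{y'}\lambda=-\ip{y-y'}{c-c'}-\ip{w-w'}{\lambda-\lambda'}+\ip{w-w'}{c-c'}.
\]
If the data are at distance $\delta\le1$ and the pairs have norm at most $Q$, it follows that
\begin{equation}\label{eq:cross}
y_i'\lambda_i\le5Q\delta\qquad\text{for all }i.
\end{equation}

By Lemma~\ref{lem:iso}, outside an event of probability $4Q^{-4}$, at each grid point both $y$ and $\lambda$ have at most three coordinates in $(0,Q^{-8}]$. For consecutive grid points $\delta\le Q^{-19}$. So each $i\in B_{s'}\setminus B_s$ has $0<y_i'\le Q^{-8}$ or $0<\lambda_i\le Q^{-8}$, and (ii) follows.

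Next consider, for all grid points and all $i$, the programs with right-hand sides $w(s)$ and $w(s)\pm Q^{-54}e_i$. Outside an event of probability $12Q^{-3}$, none of their optimal pairs has a coordinate in $(0,Q^{-26}]$. By \eqref{eq:cross}, all the programs belonging to $s$ then have optimal support $B_s$. Taking convex combinations gives (i).
\end{proof}

The last lemma lets a parametric path start in a prescribed face.

\begin{lemma}\label{lem:anchor}
Let $c\ge0$, $|c|\le Q$ and $Z\subseteq I$. Let $\varphi(w)$ be the value of $\LP(w,c)$ under the extra condition $y_Z=0$. Suppose that this restricted program has a feasible point of norm at most $Q$ whenever $|w-w^0|\le1/Q$. If $|w-w^0|\le1/(2Q)$, then:
\begin{enumerate}
\item[(i)] for every $\omega\ge0$, the value of $\LP(w,c+\omega\one_Z)$ is at most $\varphi(w^0)+Q^4|w-w^0|$;
\item[(ii)] for $\omega\ge Q^4$, all its optimal solutions vanish on $Z$.
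\end{enumerate}
\end{lemma}

\begin{proof}
The function $\varphi$ is convex and takes values in $[0,Q^2]$ on the larger ball. Hence its subgradients on the smaller ball have norm at most $2Q^3$, which gives (i). If $y$ is feasible for $\LP(w,c)$, then
\[
\ip cy\ge\varphi(w-y_Z)\ge\varphi(w)-2Q^3|y_Z|_1,
\]
which gives (ii).
\end{proof}

We finally explain how a spare column provides a perturbation. Suppose that $A_I$ is onto, with singular values in $[1/n,n^2]$. Let $A_j$, $j\notin I$, be an independent standard Gaussian column, and let $\widetilde E$ be an independent standard Gaussian vector in $\R^I$. Put
\begin{equation}\label{eq:noise}
g^j=-A_I^{+}A_j+P_{\ker A_I}\widetilde E,
\end{equation}
where $A_I^+$ is the pseudoinverse and $P$ denotes orthogonal projection. Then $g^j$ is Gaussian with covariance at least $n^{-4}\mathrm{Id}$, and $|g^j|\le2n^2$ outside an event of probability $2e^{-n^2/4}$. If $y\in w+\nu g^j+\ker A_I$, then $A(y+\nu e_j)=Aw$. Thus perturbing $w$ by $\nu g^j$ costs only one additional nonzero coordinate.

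\section{The geometric construction}

This section is deterministic. We show that a small escapable subsystem can be used to reach a regular point of a large system, unless many coordinates vanish on the way.

\begin{lemma}\label{lem:release}
Let $A$ be generic with $|A_j|\le n$. Let $y\in\R_+^J$, let $F_0\subseteq\supp y$ with $|F_0|\le r$, and let $J'\subseteq J\setminus\supp y$. Let $S>0$, let $K\le n/3$, and let $\Pi^0\subseteq\Pi$ be a subspace of dimension at most $2$. For $F\subseteq F_0$ put
\[
\Pi_F=\Pi^0+\{A_i:i\in F\}^\perp .
\]
Assume that the system $(P_{\Pi_F}A_j)_{j\in J'}$ is $(N,k)$-escapable whenever $|F|\ge r-K$. Assume also that, whenever $|F|\ge r-K-1$, every unit vector $\psi\in\Pi_F$ has $\ip\psi{A_j}\ge1/n$ for some $j\in J'$.

Then there is a chain from $y$, of length at most $(K+1)(N+1)$ and width at most $r+k+2+|\supp y\setminus F_0|$, with the following properties.
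\begin{enumerate}
\item[(a)] Only coordinates in $F_0\cup J'$ change. The coordinates $z$ in $J'$ always satisfy $|z|_1\le nS$ and $Az\perp\Pi^0$.
\item[(b)] Either the last point has fewer than $r-K$ positive coordinates in $F_0$, or it is $Sn^{-c_0-4}$-regular. In the second case the map $T$ has rows supported in $F_0\cup J'$, satisfies $|T_j|\le n^{c_0+1}$ for $j\in J'$, and has $A(Tv)_{F_0}\perp\Pi^0$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed in stages. Let $F$ be the set of coordinates in $F_0$ that are still positive, and stop if $|F|<r-K$. Every motion of $z$ that preserves $P_{\Pi_F}Az$ can be compensated, in a unique way, by a motion of $y_F$ that preserves $Ay$. A stage ends as soon as a coordinate in $F$ reaches zero, and that coordinate stays zero afterwards. There are at most $K+1$ stages.

In a stage, we first move $z$ along the chain given by escapability. Suppose that the end of this chain is reached. Then $z$ is $h$-regular in the projected system, with $h=Sn^{-c_0}$ and some map $T'$. Define $T$ by
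\[
(Tv)_{J'}=T'P_{\Pi_F}v,\qquad A(Tv)_F=v-AT'P_{\Pi_F}v,
\]
with all other coordinates zero. The vector on the right of the second equation is orthogonal to $\Pi_F$. So $T$ is well defined, $AT=\mathrm{Id}$, and $A(Tv)_F\perp\Pi^0$. Moreover $T_i\in\Pi_{F\setminus\{i\}}$ for $i\in F$, and $|T_j|\le z_j/h$ for $j\in J'$.

Put $\delta=hn^{-3}$. If $y_i\ge\delta|T_i|/n$ for all $i\in F$, the current point is regular as required and we stop. Otherwise take an index $i$ that violates this inequality, and choose $j\in J'$ with $\ip{T_i}{A_j}\ge|T_i|/n$. Move along
\[
y+\tau(e_j-TA_j),\qquad0\le\tau\le\delta .
\]
This motion preserves $P_{\Pi_F}Az$, keeps $z$ nonnegative, and increases $|z|_1$ by at most $S$. It would make $y_i$ negative, so it ends the stage.

Each stage increases $|z|_1$ by at most $2S$. Hence $|z|_1\le nS$ throughout, which justifies the use of escapability and gives the bound on $T_j$. By induction over the stages, each step uses at most $r-|F|+2+k$ coordinates of $J'$. This gives the bound on the width.
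\end{proof}

\begin{remark}\label{rem:used}
Suppose that $\Pi^0=\{0\}$ and $F_0=\supp y$, and put $b=Ay$. The proof uses its assumptions only for the spaces $\Pi_F$ that are actually reached and for the chosen rows $T_i$. Every $\psi$ in such a space, and every such row $\psi=T_i$, satisfies $|\ip\psi b|\le2n^2S|\psi|$. Indeed, in the first case $\ip\psi b=\ip\psi{Az}$. In the second case there is one more term, namely $y_i\le S|T_i|$.
\end{remark}

\section{Gaussian systems are escapable}\label{sec:esc}

Fix constants $\Lambda\ge1$ and $\rho\in(0,1)$, and an integer $m_1\in[\sqrt n,n]$. Put $m_{p+1}=\lfloor m_p^{3/5}\rfloor$, and let $p_*$ be the first index with $m_{p_*}\le e^{\sqrt{\log n}}$. Then $p_*\le2+\log\log n$ and $m_{p_*}\ge e^{\sqrt{\log n}/2}$. For $1\le p\le p_*$ set
\[
\rho_p=2^{1-p}\rho,\qquad\Lambda_p=(3-1/p)\Lambda,\qquad k_p=10(p_*-p+1),\qquad N_p=n^{C_0}\prod_{q=p}^{p_*}m_q^2 .
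\]
Note that $N_1\le n^{C_0+5}$.

\begin{proposition}\label{prop:esc}
There are $c_0,C_0,\varepsilon>0$, depending only on $\Lambda$, such that the following holds for large $n$. Let $1\le p\le p_*$ and $r\le\varepsilon\rho_p^2m_p$. Then a system of $m_p$ independent standard Gaussian vectors in $\R^r$ satisfies
\[
\PP\bigl(\text{it is $\rho_p$-spread but not $(N_p,k_p)$-escapable}\bigr)\le n^{-\Lambda_pm_p}.
\]
\end{proposition}

The proof is by descending induction on $p$ and occupies the rest of the section. The case $r=0$ is trivial. Write
\[
m=m_p,\qquad f=\lceil\sqrt m\,\rceil,\qquad K=50f .
\]
An event is \emph{negligible} if its probability is at most $n^{-4\Lambda m}$. To each $j\in J$ we attach independent standard Gaussian vectors $E^j$ and $\widetilde E^j$, with coordinates indexed by $J$ and two extra symbols $+,-$. The second is used in \eqref{eq:noise}. All conclusions below are drawn on the event that the system is $\rho_p$-spread. The constant $\varepsilon$ is chosen last.

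\subsection*{Preliminaries}

\begin{claim}\label{cl:flat}
There is $\sigma=1/\poly$ such that the following holds outside a negligible event. For every $B\subseteq J$, the span $U(B)\subseteq\R^B$ of the right singular vectors of $A_B$ with singular value below $\sigma$, kernel included, has dimension at most $f+(|B|-r)_+$.
\end{claim}

\begin{proof}
By intersecting with a coordinate subspace, we may assume $|B|\le r$. Suppose that $|Ax|\le\sigma|x|$ on an $f$-dimensional subspace of $\R^B$. By choosing a maximal minor, write this subspace as a graph over $f$ coordinates, with coefficients bounded by $1$. Each of the corresponding $f$ columns lies within $\sigma\sqrt n$ of the span of the other $|B|-f$ columns, and this span has codimension at least $f$. The total probability is at most $4^m(\sigma\sqrt n)^{f^2}$, and $f^2\ge m$.
\end{proof}

Let $B$ and $R$ be disjoint subsets of $J$ with $|B|\le r$ and $|R|=\lfloor m/2\rfloor$, and put $M=J\setminus(B\cup R)$. We call $(B,R)$ \emph{admissible} if $\conv\{A_j:j\in M\}$ contains the ball of radius $1/n$ about the origin. The columns in $R$ are reserved for perturbations.

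Every $B$ with $|B|\le r$ belongs to an admissible pair. Indeed, for a unit vector $\psi$, the set $\{j\notin B:\ip\psi{A_j}\ge1/n\}$ has at least $\rho_pm/2$ elements. A random $R$ contains it with probability at most $0.6^{\rho_pm/2}$. By (F2), a union bound over these sets succeeds when $\varepsilon$ is small.

For an admissible pair,
\begin{equation}\label{eq:span}
\text{every $v\in\Pi$ equals $Ax$ for some $x\in\R_+^M$ with $|x|_1\le n|v|$.}
\end{equation}
Hence, for $M\subseteq I\subseteq J$, the singular values of $A_I$ lie in $[1/n,n^2]$, and
\begin{equation}\label{eq:rec}
\text{there is $u\in\ker A_I$ with all coordinates at least $1$ and $|u|_1\le2n^3$.}
\end{equation}
The vector $u$ makes the programs below feasible. It also bounds their multipliers, because $\ip\lambda u=\ip cu$.

The next claim fixes $c_0$. It is the reason why the exponents do not deteriorate from one level to the next.

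\begin{claim}\label{cl:close}
There is $c_0=c_0(\Lambda)$ such that, for each fixed $C_1$ and all small enough $\varepsilon$, the following holds outside a negligible event. Let $S>0$, and let $y\ge0$ satisfy $|y|_1\le2nS$ and $|\supp y|\le r+k_p$.
\begin{enumerate}
\item[(i)] There is an $Sn^{-c_0}$-regular point $y'$ with $Ay'=Ay$, $|\supp y'|\le r+1$ and $|y'|_1\le|y|_1+S/2$.
\item[(ii)] If $y$ is $Sn^{-C_1}$-regular, then such a point can be reached by a chain of length $\poly$ and width at most $\max\{|\supp y|+1,r+7\}$, along which the $\ell_1$-norm is at most $|y|_1+S/2$.
\end{enumerate}
\end{claim}

\begin{proof}
Take an admissible pair, and put $I=M\cup\supp y$, $\LL=\ker A_I$, $w^0=y/S$ and $Z=I\setminus\supp y$. For $j\in R\setminus\supp y$ consider
\[
\LP\bigl(w^0+\nu g^j,\ \one_I+n^{-5}E^j_I+\omega\one_Z\bigr).
\]
A solution $y^*$ gives the point $S(y^*+\nu e_j)$ of the original system. Our path first decreases $\omega$ from $\omega_0$ to $0$ with $\nu=\nu_0$, and then increases $\nu$ to $n^{-9}$.

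Under the assumption of (ii), Lemma~\ref{lem:anchor} applies, since $w^0+TA(w-w^0)$ is feasible and vanishes on $Z$ for $w$ near $w^0$. So for suitable $\omega_0=\poly$ and $\nu_0=1/\poly$, the first solution vanishes on $Z$, and the norm bound holds while $\omega$ decreases. When $\omega=0$, the norm bound follows by comparison with the feasible point $w^0+\nu(g^j+|g^j|u)$.

Apply Lemma~\ref{lem:path} to the final program alone, with a parameter $Q_0\ge n^{20\Lambda}$ whose exponent depends only on $\Lambda$. Apply it also to the whole path, with a parameter $Q=\poly\ge Q_0$. If both conclusions hold, we obtain the chain, and its last point is $SQ_0^{-57}$-regular. This defines $c_0$.

It remains to find a suitable $j$ for all $y$ simultaneously. Round the coordinates of $w^0$ to multiples of $Q^{-57}$. By part (i) of Lemma~\ref{lem:path}, it is enough that the conclusions hold for the rounded path. A rounded path is specified by a bounded number of subsets of $J$ and by the rounded vector. So there are at most
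\[
C^mQ^{C(r+k_p+2)}\le n^{\Lambda m}
\]
of them, if $\varepsilon$ is small. Fix one, and condition on the columns that it involves. At least $m/3$ indices $j\in R$ remain. They give independent trials, each failing with probability at most $4n^{-20\Lambda}$. Hence the event that all trials fail for some rounded path is negligible.
\end{proof}

\subsection*{The base of the induction}
Let $p=p_*$, and let $z$ and $S$ be given. In one step inside $\supp z$, move to a point $y^0$ that has linearly independent support and $|y^0|_1\le|z|_1$. Let $y'$ be the point given by Claim~\ref{cl:close}(i) for $y^0$. Both points lie in the polytope
\[
\{y\ge0:Ay=Az,\ |y|_1\le|z|_1+S\}.
\]
By (F1), its diameter is at most $(m+1)^{\log_2m+2}\le n^3$, and each of its edges uses at most $r+2$ coordinates. Follow edges from $y^0$ to a vertex of the smallest face containing $y'$, and then move to $y'$. This proves the case $p=p_*$.

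From now on $p<p_*$.

\subsection*{A cost whose near-minimizers are not too degenerate}
Fix an admissible pair $(B,R)$ and a point $y^0\ge0$ with support $B$. Put $b=Ay^0$ and $a=|y^0|_1$. Let $j_0\in R$ be an index for which $E=E^{j_0}$ has norm at most $n$. Let $\psi_0\in\Pi$ be the shortest vector such that $A_B^T\psi_0$ is the projection of $E_B$ onto $U(B)^\perp$. Then $|\psi_0|\le n/\sigma$. With $\theta=\sigma n^{-4}$, put
\[
c_j=1+\theta\bigl(E_j-\ip{\psi_0}{A_j}\bigr)\in[1/2,2],\qquad j\in M .
\]
For a parameter $\gamma\le1/n$, chosen below, and for $H\subseteq B$, define
\[
\Phi_H(y)=\sum_{j\in M}c_jy_j+n^3\sum_{j\in R\setminus\{j_0\}}y_j+\gamma\sum_{i\in H}y_i+\Bigl|\sum_{j\in J}y_j-a\Bigr| .
\]
We regard $t=y_{j_0}$ as time. Let $V_H(t)$ be the minimum of $\Phi_H$ over all $y$ with $Ay=b$, $y_{j_0}=t$, and $y_i\ge0$ for $i\notin B\setminus H$. The set $H$ will consist of the coordinates of $B$ that have vanished at some moment. The \emph{defect} of such a point $y$ is
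\[
\Gamma=\bigl(\Phi_H(y)-V_H(t)\bigr)/t .
\]

Two consequences of \eqref{eq:span} will be used. First, replacing one unit of a column in $R\setminus\{j_0\}$ by columns in $M$ lowers $\Phi_H$ by at least $n^3/2$. Second,
\begin{equation}\label{eq:lip}
V_H(t')\le V_H(t)+n^3(t'-t)\qquad\text{for }t'\ge t .
\end{equation}

A \emph{state} is a pair $(y,H)$ with $y\ge0$, $Ay=b$, $t>0$, $\Gamma\le\gamma$ and $V_H(t)\le(n^3+\gamma|H|)t$. Every state has $\Phi_H(y)\le2n^3t$. If $y_i=0$ for some $i\in B\setminus H$, then adding $i$ to $H$ gives a state again and does not increase the defect.

\begin{claim}\label{cl:cert}
There is $\gamma=1/\poly$ such that the following holds outside a negligible event. For every admissible $(B,R)$ and every $y^0$ with support $B$, one can choose $j_0$ so that every state has at least $r-K$ coordinates larger than $\gamma t$.
\end{claim}

\begin{proof}
The factors $\poly$ in this proof do not depend on $\gamma$. Put $J^\circ=B\cup M$. Condition on the columns in $J^\circ$, assuming that they satisfy admissibility and Claim~\ref{cl:flat}. Set
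\[
\LL_0=\Bigl\{x\in\ker A_{J^\circ}:x_B\perp U(B),\ \textstyle\sum_ix_i=0\Bigr\}.
\]
For $x\in\LL_0$ we have
\begin{equation}\label{eq:L0}
|x|\le\poly\,|x_M|,\qquad\sum_{j\in M}c_jx_j=\ip{\one_M+\theta E}{x}.
\end{equation}
Let $\LL_1$ be the orthogonal complement of $\LL_0$ in $\ker A_{J^\circ}$ for the inner product $\ip{x_M}{x_M'}$. Then $\dim\LL_1\le f+1$. Let $g=g^{j_0}$ be given by \eqref{eq:noise} for $J^\circ$, and suppose that $|g|\le2n^2$.

\emph{Reduction to a discrete program.} Suppose that a state has fewer than $r-K$ coordinates larger than $\gamma t$. Its mass on $R\setminus\{j_0\}$ is at most $2\gamma t/n^3$. Replace this mass by columns in $M$. This gives a point $\tilde y\ge0$, with no larger defect, such that more than $|J^\circ|-r+K$ of its coordinates in $J^\circ$ are at most $2\gamma t$. Write
\[
\tilde y_{J^\circ}=y^0+\xi+t(g+x),\qquad\xi\in\LL_1,\quad x\in\LL_0 .
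\]
Since $|\tilde y_M|\le\poly\,t$, we have $|x|\le\poly$. So the vector $w=(y^0+\xi)/t$ is bounded below by $-\poly$, and $|w_M|\le\poly$.

Let $I$ be the set of indices with $w_i\le\bar w$, where $\bar w=\poly$ is large. It contains $M$ and the small coordinates of $\tilde y$. Let $\hat w$ be $w_I$ rounded up to multiples of $\gamma$. We call $(I,\hat w)$ the \emph{pattern} of $(y^0,\xi,t)$. Consider the program
\begin{equation}\label{eq:ref}
\text{minimize }\ip{\one_M+\theta E}{x'}\quad\text{over }x'\in\LL_0\text{ with }(\hat w+g+x')_I\ge0 .
\end{equation}
The vector $x$ is feasible. By \eqref{eq:L0}, there is a minimizer $x^*$ with $|x^*|\le\poly$, and this bound is independent of $\bar w$.

For large $\bar w$, the point $\tilde y+t(x^*-x)+\gamma tu$ is therefore nonnegative, where $u$ is given by \eqref{eq:rec} for $J^\circ$. Its cost is at least $V_H(t)$. The terms of $\Phi_H$ outside the first sum differ from those at $\tilde y$ by at most $\poly\,\gamma t$. Hence $x$ is optimal in \eqref{eq:ref} up to an error $\poly\,\gamma$.

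Let $\lambda$ be the vector of multipliers of \eqref{eq:ref}, and put $Z=\{i:\lambda_i\ge\sqrt\gamma\}$. The slacks of $x$ on $Z$ are at most $\poly\sqrt\gamma$. Almost surely, $\lambda$ has exactly $\dim\LL_0\le|J^\circ|-r$ positive coordinates. Consequently:
\begin{quote}
$(*)$ there are a set $L\subseteq I$ of $K$ indices with $\lambda_L=0$, and a vector $x\in\LL_0$, such that the slacks of $x$ on $Z\cup L$ are at most $\poly\sqrt\gamma$ in absolute value.
\end{quote}

\emph{Probability for one pattern.} The space $\LL_0$ projects injectively to $\R^I$, so \eqref{eq:ref} is a program to which Lemma~\ref{lem:iso} applies. Outside an event of probability $(\poly\sqrt\gamma)^{10f}$, at most $10f$ multipliers lie in $(0,\sqrt\gamma)$. Then $|J^\circ\setminus Z|\le r+11f+1$.

If $(*)$ holds, then $x-x^*\in\ker A$ is small on $Z$. So it lies within $\poly\sqrt\gamma$ of the space $U(J^\circ\setminus Z)$, which has dimension at most $12f+1$. By Lemma~\ref{lem:iso}(ii), for fixed $L$, both $x^*$ and $Z$ are determined without looking at $g_L$. Thus $(*)$ forces $g_L$ to lie within $\poly\sqrt\gamma$ of a previously determined affine subspace of $\R^L$ of dimension at most $12f+1$. Summing over $L$, this has probability at most $n^K(\poly\sqrt\gamma)^{37f}$.

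Say that $j_0$ \emph{fails} for the pattern if $(*)$ holds, or $|E|>n$, or $|g|>2n^2$. For $\gamma$ a large enough negative power of $n$, failure has probability at most $\gamma^{4f}$. Failures are independent for different $j_0\in R$.

\emph{The union bound.} If the claim is false for $(B,R)$, there are a point $y^0$ and pairs $(\xi_j,t_j)_{j\in R}$ such that each $j$ fails for the pattern of $(y^0,\xi_j,t_j)$. The whole tuple of patterns is determined by the signs of the linear forms
\[
(y^0+\xi_j)_i-qt_j,\qquad j\in R,\quad i\in J^\circ,\quad q\in\gamma\mathbb Z,\quad|q|\le\bar w+1,
\]
where we take $\bar w\in\gamma\mathbb Z$. These are at most $\poly/\gamma$ forms in at most $r+(f+2)|R|$ variables. By (F2), the total probability is at most
\[
4^m(\poly/\gamma)^{(f+3)|R|}\,\gamma^{4f|R|},
\]
which is negligible for a suitable $\gamma=1/\poly$.
\end{proof}

From now on $j_0$ is chosen as in Claim~\ref{cl:cert}.

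\subsection*{Restoring regularity}

\begin{claim}\label{cl:pool}
The following holds outside an event of probability $\frac12n^{-\Lambda_pm}$ and the negligible events above. Let $(y,H)$ be a state with $\Gamma\le\gamma/2$ and $|\supp y|\le r+k_p$. Then there is a chain from $y$ of length at most $1+(K+4)(N_{p+1}+1)$ and width at most $r+k_p$, along which $t$ is constant and $\Gamma$ increases by at most $\gamma/n^2$.

The chain ends at a $(t/\poly)$-regular point with at most $r+k_{p+1}+5$ nonzero coordinates. Its map $T$ satisfies $T_{j_0}=0$ and $|\sum_iT_i|\le\poly$.
\end{claim}

\begin{proof}
Let $\ell$ be the linear part of $\Phi_H$, that is, its first three sums. In one step inside $\supp y$, keeping $t$, $\ell(y)$ and $|y|_1$ fixed, move to a point with at most $r+2$ nonzero coordinates besides $j_0$. Let $F_0$ consist of $r$ of these coordinates, or of all of them if there are fewer. Then $|\supp y\setminus F_0|\le3$.

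Let $\psi_1,\psi_2$ be the shortest vectors with
\[
\ip{\psi_1}{A_i}=\ell(e_i),\qquad\ip{\psi_2}{A_i}=1\qquad(i\in F_0),
\]
and let $\Pi^0$ be their span. Suppose for the moment that some $J'$, disjoint from $B\cup\supp y$, satisfies the assumptions of Lemma~\ref{lem:release}, with $K+3$ in place of $K$ and with $(N,k)=(N_{p+1},k_{p+1})$. Apply that lemma with $S=\gamma t/n^7$.

Since $Az\perp\Pi^0$, the coordinates in $F_0$ contribute nothing to the change of $\ell(y)$ or of $|y|_1$. Hence $\Phi_H$ changes by at most $(n^3+1)nS\le\gamma t/n^2$, and all points of the chain are states. The coordinates in $J'$ are at most $\gamma t$. By Claim~\ref{cl:cert}, at least $r-K-3$ coordinates in $F_0$ stay positive. So the chain ends at a regular point. Finally, $\psi_2\in\Pi^0$ gives $\sum_iT_i=\sum_{j\in J'}T_j$, which has norm at most $\poly$.

It remains to find $J'$. Fix $B,R,j_0,H,F_0$ and $\supp y$, for which there are at most $e^{4m}$ choices. Condition on $E^{j_0}$ and on the columns in $B\cup\supp y$. This determines the spaces $\Pi_F$, and leaves at least $m-2r-3$ independent Gaussian columns. Put $m'=m_{p+1}$ and $\delta=2^{-p}/50$.

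We first show that, on the event that $A$ is $\rho_p$-spread, most subsets of the remaining columns are spread. There are at most $m^{K+5}$ sets $F\subseteq F_0$ with $|F|\ge r-K-4$, and each has $\dim\Pi_F\le K+6$. By (F2), the unit vectors $\psi$ in these spaces define at most $m^{3K}$ sets $\{j:\ip\psi{A_j}\ge1/n\}$. Each of these sets has density at least $3\rho_p/4$ among the remaining columns. By Chernoff's bound for sampling without replacement \cite{Ho}, a random $m'$-subset is $\rho_{p+1}$-spread in all these spaces, except with probability $m^{3K}e^{-c\rho_pm'}<\delta/2$.

Call an $m'$-subset \emph{bad} if, for one of these $F$, its projection to $\Pi_F$ is $\rho_{p+1}$-spread but not $(N_{p+1},k_{p+1})$-escapable. We have $K+6\le\varepsilon\rho_{p+1}^2m'$. So, by the induction hypothesis, a fixed subset is bad with probability at most $q=e^{m'}n^{-\Lambda_{p+1}m'}$.

If no suitable $J'$ exists, then a proportion of at least $1-\delta/2$ of the subsets is bad. Choose at random as many disjoint $m'$-subsets as possible, say $s$ of them. Then $sm'\ge(1-\delta)m$. By Markov's inequality, with conditional probability at least $1/2$, at least $(1-\delta)s$ of them are bad. Disjoint subsets are independent. Hence the probability that so many subsets are bad is at most
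\[
2\cdot2^sq^{(1-\delta)s}\le e^{2m}n^{-(1-2\delta)\Lambda_{p+1}m}.
\]
Since $(1-2\delta)\Lambda_{p+1}-\Lambda_p\ge\Lambda/(2p(p+1))$ and $p\le2+\log\log n$, this bound absorbs the $e^{4m}$ choices.
\end{proof}

\subsection*{Advancing in time}

\begin{claim}\label{cl:advance}
The following holds outside a negligible event. Let $(y,H)$ be a state with the properties of the last point in Claim~\ref{cl:pool}, and suppose that $y_{B\setminus H}>0$. Then there is a polygonal path from $y$ in $\{Ay=b\}$, of length $\poly$ and width at most $r+k_p$, whose last piece is a ray. Along it, the coordinates outside $B\setminus H$ are nonnegative, time increases weakly to infinity, and the defect exceeds its initial value by at most $\gamma/n^2$.
\end{claim}

\begin{proof}
Put $I'=M\cup H\cup(R\cap\supp y\setminus\{j_0\})$ and $I=I'\cup\{+,-\}$. Let $\LL\subseteq\R^I$ consist of the vectors $(x_{I'},x_+,x_-)$ for which there is $x_{B\setminus H}$ with
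\[
A(x_{I'}+x_{B\setminus H})=0,\qquad\sum_{i\in I'\cup(B\setminus H)}x_i=x_+-x_- .
\]
Then $\operatorname{codim}\LL=r+1-|B\setminus H|$. Let $c\in\R^I$ consist of the coefficients of $\Phi_H$, with $c_\pm=1$, so that all its entries are at least $\gamma$. By \eqref{eq:span}, choose $x^0\in\R_+^M$ with $Ax^0=-A_{j_0}$. Put
\[
w^0=t^{-1}\bigl(y_{I'},(|y|_1-a)_+,(|y|_1-a)_-\bigr),\qquad w^\infty=(x^0,|x^0|_1+1,0),
\]
and $w_s=sw^0+(1-s)w^\infty$. These vectors are nonnegative and have norm at most $\poly$.

For $t'\ge t$ and $s=t/t'$, a feasible point of $\LP(w_s,c)$, multiplied by $t'$ and completed on $B\setminus H$, is a point of $\{Ay=b\}$ at time $t'$. The columns of $R$ missing from $I'$ are never used at an optimum. Hence the value $v(s)$ of $\LP(w_s,c)$ equals $V_H(t')/t'$. By \eqref{eq:rec}, the space $\LL$ contains a vector of norm $\poly$ with all coordinates at least $1$. So the multipliers are bounded by $\poly$, and $v$ is $\poly$-Lipschitz.

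For $j\in R\setminus\supp y$, let $g^j$ be given by \eqref{eq:noise} on $I'$, and by $\widetilde E^j_\pm$ on the two extra coordinates. Put $Z=I'\setminus\supp y$, and consider
\[
\LP\bigl(w_s+\nu g^j,\ c+\nu E^j_I+\omega\one_Z\bigr).
\]
The path first decreases $\omega$ from $\omega_0$ to $0$ with $s=1$, and then decreases $s$ to $0$. A solution gives a point at time $t'=t/s$ whose $j$-th coordinate is $\nu t'$. For $s=0$, it gives the direction of the final ray.

Lemma~\ref{lem:anchor} applies at $w^0$. Indeed, a perturbation $w-w^0$ can be moved into $\supp y$ by the map $TA$. This does not affect $j_0$, and it changes the coordinates in $I'$ and the sum of all coordinates by at most $\poly\,|w-w^0|$. The change of the sum is absorbed by the coordinates $\pm$.

Hence, for a suitable $\omega_0=\poly$ and small $\nu$, the first solution vanishes on $Z$. While $\omega$ decreases, the defect exceeds its initial value by at most $\poly\,\nu$. While $s$ decreases, the defect is at most $\poly\,\nu$. Choose $\nu=1/\poly$ so that these errors are at most $\gamma/(2n^2)$.

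Now apply Lemma~\ref{lem:path} with a large $Q=\poly$. A suitable $j$ exists for all states simultaneously, by the rounding argument of Claim~\ref{cl:close}. This argument applies because $w^0$ has at most $r+k_p+2$ nonzero coordinates, and the path involves only $E^{j_0}$ and the columns in $B\cup M\cup\supp y$.

The first step uses only $\supp y\cup\{j\}$, and each later step uses at most $r+9$ coordinates. A point between two consecutive solutions corresponds to an intermediate value of $s$. By the convexity of $\Phi_H$ and the Lipschitz bound for $v$, the additional defect there is at most $\poly\,Q^{-20}\le\gamma/(2n^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:esc} for $p<p_*$]
Let $z$ and $S$ be given. As in the base case, move to a point $y^0$ with linearly independent support $B$ and $a=|y^0|_1\le|z|_1$. Choose $R$ and $j_0$ as above, and put $t_*=S/n^4$.

Start with $H=\varnothing$. In this case the minimization problem is homogeneous about $y^0$. A basic optimal solution therefore gives a ray from $y^0$ with defect zero that uses at most $r+2$ coordinates. Follow this ray until a coordinate in $B$ vanishes or $t=t_*$.

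Now repeat the following round.
\begin{enumerate}
\item Apply Claim~\ref{cl:pool}, and add to $H$ all coordinates of $B$ that vanish at the resulting point. If $t=t_*$, stop.
\item Follow the path of Claim~\ref{cl:advance} until a coordinate in $B\setminus H$ vanishes, or $t=t_*$. Add the vanishing coordinates to $H$.
\end{enumerate}
Each execution of the second step enlarges $H$ or reaches $t_*$. So there are at most $r+2$ rounds. Each round adds at most $2\gamma/n^2$ to the defect, which therefore stays below $\gamma/2$. By \eqref{eq:lip}, we remain among states. In particular,
\[
|y|_1\le a+2n^3t_*\le|z|_1+S/2
\]
throughout.

The last point is $Sn^{-C_1}$-regular, where $C_1$ depends only on $c_0$ and on the exponent of $\gamma$. Claim~\ref{cl:close}(ii) completes the chain. Its width is at most $\max\{|\supp z|,r+k_p\}$. Its length is at most
\[
(r+2)\bigl((K+4)(N_{p+1}+1)+\poly\bigr)+\poly\le m^2N_{p+1}=N_p,
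\]
provided that $C_0$ is large. The exceptional events have total probability at most $n^{-\Lambda_pm}$.
\end{proof}

\section{Upper bound for the diameter}

Let $X$ be the $n\times d$ matrix with rows $X_i$. The map $x\mapsto\one-Xx$ identifies \eqref{eq:polar} with
\[
\mathcal P=\{y\in\R_+^n:y\in\one+\operatorname{Im}X\}.
\]
For a constant $\kappa\in(0,1)$, consider the conditions
\begin{equation}\label{eq:cond}
|y|_1\le n^2\ \text{ for all }y\in\mathcal P,\qquad|\lambda|_1\ge\kappa\sqrt n\,|\lambda|\ \text{ for all }\lambda\perp\operatorname{Im}X .
\end{equation}
We first treat the Gaussian case, with a failure probability small enough to allow a change of measure.

\begin{proposition}\label{prop:gauss}
There is $C=C(\beta,\kappa)$ such that, if the $X_i$ are standard Gaussian, $2d\le n\le\beta d$ and $n$ is large, then
\[
\PP\bigl(\text{\eqref{eq:cond} holds and }\diam\mathcal P>n^C\bigr)\le n^{-100n}.
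\]
\end{proposition}

\begin{proof}
Put $r=n-d$. By (F4), we may assume that $\operatorname{Im}X=\ker A$, where $A$ is a standard Gaussian $r\times n$ matrix. Then
\[
\mathcal P=\{y\ge0:Ay=b\},\qquad b=A\one .
\]
At the cost of a factor $2$ in the probability, we may also restrict to the event that the singular values of $A$ lie in $[c\sqrt n,3\sqrt n]$. We assume this and \eqref{eq:cond} from now on.

Take $\Lambda=102\beta$ and $\rho=\kappa^2/128$, and let $\varepsilon\le1$ be given by Proposition~\ref{prop:esc}. Put
\[
q=\lfloor\kappa^2d/1000\rfloor,\qquad m_1=d-2q,\qquad K=\lfloor\varepsilon\rho^2d/2\rfloor .
\]

We record two consequences of \eqref{eq:cond}. First, if $|R|\le2q$, then $|\lambda_R|_1\le|\lambda|_1/3$ for all $\lambda\perp\operatorname{Im}X$. By separation, $\operatorname{Im}X$ contains a vector that equals $-1$ on $R$ and is bounded by $1/2$ in absolute value elsewhere. Hence
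\begin{equation}\label{eq:fat}
\text{there is $y^R\in\mathcal P$ that vanishes on $R$ and is at least $1/2$ elsewhere.}
\end{equation}
The same inequality shows that the columns outside $R$ form a matrix with singular values in $[1/n,n^2]$.

Second, let $\psi$ be a unit vector with $|\ip\psi b|\le1$, and put $\lambda=A^T\psi$. Then $|\sum\lambda_i|\le1\le|\lambda|_1/2$, so the positive part of $\lambda$ has $\ell_1$-norm at least $\kappa\sqrt n|\lambda|/4$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:topspread}
\ip\psi{A_j}\ge\kappa|\lambda|/(8\sqrt n)\ge1/n\quad\text{for at least $\kappa^2n/64$ indices $j$.}
\end{equation}

\begin{claim}\label{cl:top1}
Outside an event of probability $n^{-101n}$, the following holds. For every vertex $y$ of $\mathcal P$ and every set $R$ of at most $2q$ of its zero coordinates, there is a chain of length $\poly$ and width at most $r+k_1+2$ from $y$ to a $(1/\poly)$-regular point that vanishes on $R$.
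\end{claim}

\begin{proof}
For a fixed set $Z$ of $d+K$ rows, $\operatorname{Im}X_Z$ is a uniformly random subspace of codimension $K$ in $\R^Z$. It comes within $s\sqrt n$ of $\one_Z$ with probability at most $C^ns^K$. So, for a suitable $s=1/\poly\le1$, outside an event of probability $n^{-102n}$, no point of $\mathcal P$ has $d+K$ coordinates that are at most $s$.

Next apply Proposition~\ref{prop:esc} with $p=1$, for all disjoint $F,J'\subseteq\{1,\ldots,n\}$ with $r-K\le|F|\le r$ and $|J'|=m_1$. Outside an event of probability $4^nn^{-2\Lambda m_1}$, whenever the projection of $(A_j)_{j\in J'}$ to $\{A_i:i\in F\}^\perp$ is $\rho$-spread, it is $(N_1,k_1)$-escapable.

Now use Lemma~\ref{lem:release} with $F_0=\supp y$, $\Pi^0=\{0\}$ and $S=s/n^3$. For $J'$ take $m_1$ zero coordinates of $y$ outside $R$. By Remark~\ref{rem:used}, all the relevant unit vectors $\psi$ satisfy \eqref{eq:topspread}. At most $2q+K+1$ of the indices counted there lie outside $J'$. So the required spreading holds, and with it the required escapability. The first alternative in part (b) of the lemma would give more than $d+K$ coordinates that are at most $s$. Hence the chain ends at a regular point.
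\end{proof}

\begin{claim}\label{cl:top2}
Outside an event of probability $n^{-101n}$, any two regular points given by Claim~\ref{cl:top1} that vanish on a common set $R$ of size $q$ are joined by a chain of length $\poly$ and width at most $r+k_1+7$.
\end{claim}

\begin{proof}
Let $I$ be the complement of $R$, let $\LL=\ker A_I$, and let $Z,Z'\subseteq I$ be the zero sets of the two points. Divide $R$ into pairs, with possibly one index left over. Condition on the sum of the columns in each pair and on all unpaired columns. This determines $b$ and $A_I$, and we choose $y^R$ in \eqref{eq:fat} as a function of these.

The first columns $A_j$ of the pairs are now independent Gaussian vectors with covariance $\frac12\mathrm{Id}$ and means of norm at most $n$. For each of them, define $g^j$ by \eqref{eq:noise}, take an independent standard Gaussian vector $E^j$, and consider
\[
\LP\bigl(y^R+\nu g^j,\ \one_I+\nu E^j+\omega(1-s)\one_Z+\omega s\one_{Z'}\bigr),\qquad0\le s\le1 .
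\]
By regularity, \eqref{eq:cond} and Lemma~\ref{lem:anchor}, we can choose $\omega=\poly$ and $\nu=1/\poly$ so that the solution at $s=0$ vanishes on $Z$ and the solution at $s=1$ vanishes on $Z'$.

All right-hand sides $w$ near this path have coordinates at least $1/4$, and the costs are at least $1/2$. So the optimal solutions have norm at most $\poly$. So do the multipliers, because $\ip\lambda w=\ip c{w-y}$.

Lemma~\ref{lem:path} now gives the chain, with failure probability at most $2/Q$ for each $j$. There are $\lfloor q/2\rfloor$ independent trials and at most $8^n$ choices of $(R,Z,Z')$. Taking $Q$ to be a large power of $n$ proves the claim.
\end{proof}

Let $y$ and $y'$ be vertices of $\mathcal P$, and choose sets $R$ and $R'$ of $q$ zero coordinates of $y$ and $y'$, respectively. By \eqref{eq:fat}, some vertex $y''$ vanishes on $R\cup R'$. Claim~\ref{cl:top1} leads from $y$, $y'$ and $y''$ to regular points that vanish on $R$, $R'$ and $R\cup R'$, respectively. Claim~\ref{cl:top2} joins the third of these points to each of the other two.

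We obtain a chain from $y$ to $y'$ of length $\poly$ and width $r+k$, where $k=k_1+7=O(\log\log n)$. Each step lies in a face of dimension at most $k$. The faces of consecutive steps intersect, and so they share a vertex. By (F1), each of these faces has diameter at most $2^kn\le n^2$. Therefore $y$ and $y'$ are joined by a path of at most $\poly$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The density of $\mu$ has the form $e^{-\phi(|x|)}$, where $\phi$ is convex, nondecreasing and possibly infinite. The density $p(t)$ of $|X_1|$ is proportional to $t^{d-1}e^{-\phi(t)}$. A dilation does not change the diameter, so we may assume that $p$ attains its maximum at $t_0=\sqrt{d-1}$.

For $t\le t_0$ we have $p(t)\ge p(t_0)(t/t_0)^{d-1}$, whence $p(t_0)\le2\sqrt d$. Moreover, $(d-1)/t^2\ge1/4$ on $(0,2t_0]$, which gives
\[
p(t)\le2\sqrt d\,e^{-(t-t_0)^2/8},\qquad0<t\le2t_0 .
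\]
Together with log-concavity, this shows that the event $\Omega$ that all $|X_i|$ lie in $[t_0/2,2t_0]$ has probability at least $1-e^{-cd}$.

Couple the sample with standard Gaussian vectors $g_i$ so that $X_i/|X_i|=g_i/|g_i|$. With probability at least $1-e^{-cd}$, all the ratios $|X_i|/|g_i|$ lie in $[1/4,4]$ and the conclusions of (F3) hold. Then the origin is an interior point of $K_n^\mu$, the polytope \eqref{eq:polar} lies in a ball of constant radius, and \eqref{eq:cond} holds with some $\kappa=\kappa(\alpha,\beta)$. In particular, $\diam(K_n^\mu)=\diam\mathcal P$.

Let $p_0$ be the density of $|g_1|$. On $[t_0/2,2t_0]$ it satisfies $p_0(t)\ge ce^{-5(t-t_0)^2/2}$. Hence
\[
\int_{t_0/2}^{2t_0}\bigl(p/p_0\bigr)^{41/40}p_0\,dt\le Cd .
\]
Let $\mathcal A$ be the event in Proposition~\ref{prop:gauss}. By H\"older's inequality, its probability under $\mu$ satisfies
\[
\PP(\mathcal A\cap\Omega)\le(Cd)^n\bigl(n^{-100n}\bigr)^{1/41}\le n^{-n}.
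\]
Combining the exceptional events and adjusting $c$ proves the theorem.
\end{proof}

\medskip

\noindent\textbf{Keywords.} random polytopes; combinatorial diameter; polynomial Hirsch conjecture; Gale duality; rotationally invariant log-concave measures.

\noindent\textbf{Mathematics Subject Classification (2020).} Primary: 60D05; Secondary: 52B05, 52A23, 90C05.

\end{document}
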